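\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact results for a toy model of interlayer pair hopping with any number of layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the coupled layer model of Muthukumar and Baskaran in the thermodynamic limit, for any number $L$ of layers, any interlayer hopping and any temperature. Its correlation functions are those of Hubbard chains along the c-axis, dressed by a single SU(2) rotor. Electrons have a gap $3J/4L$, while singlet pairs remain gapless. We then add a weak intralayer BCS coupling $\lambda$. For a bilayer, or any fixed $L$, we prove that $T_c$ is exponentially small in $1/\lambda$. In a thick stack, pair hopping of amplitude $T_J$ changes this to a power law. For the usual pair tunneling hamiltonian we prove that $T_c$ is at least of order $T_J[\lambda/\ln(1/\lambda)]^{2/3}$. With a momentum dependent exchange, we prove that $T_c$ lies between constant multiples of $\lambda^5T_J$ and $T_J$ over a wide range of parameters, in a model where only single electrons hop between layers.
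\end{abstract}
\maketitle

The interlayer theory of high temperature superconductivity rests on three propositions: (a) correlations within a layer block the hopping of single electrons to the next layer \cite{pwa}, (b) singlet pairs escape this blocking \cite{wha}, and (c) the pair hopping amplitude $T_J$ sets the scale of $T_c$, even when the attraction within a layer is weak \cite{chak}. These propositions are hard to test in the Hubbard model. It is therefore useful to have a hamiltonian in which they can be examined without approximation.

Muthukumar and Baskaran \cite{mb} proposed such a hamiltonian by coupling two copies of Baskaran's momentum space $t-J$ model \cite{gb}. They obtained (a) and (b) from an assumed property of the ground state, and (c) from perturbation theory and a mean field calculation. Later work has mostly taken two other routes. One keeps only the $k$-local part of the interaction, which is the Hatsugai-Kohmoto model \cite{hk}, and adds orbitals or a BCS term \cite{hkbcs}. The other starts from the effective pair hopping hamiltonian, which Sarker and Anderson \cite{sa} treated exactly for two layers. For many layers Baskaran \cite{gbchain} mapped its fully paired sector on to a spin chain, but this chain is no longer solvable once the intralayer attraction is included \cite{sa}.

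In this letter we solve the full model of ref.~\cite{mb} for any number of layers. The solution corrects the Green's functions given there and turns (a) and (b) into exact statements about the spectrum. We then prove that (c) fails at weak coupling for any fixed number of layers. Finally, we prove that it holds in a thick stack, both for the effective hamiltonian and for a microscopic one.

Consider layers $a=1,\dots,L$, each with $N$ momenta and a bounded band $\xi_k=\epsilon_k-\mu=\xi_{-k}$. The hamiltonian is
\begin{equation}
H=\sum_{ka\sigma}\xi_k\,c^\dagger_{ka\sigma}c_{ka\sigma}
+\sum_a{\sum_{kk'}}'(J+K\delta_{k',-k})\,\vec S^a_k\cdot\vec S^a_{k'}
+\sum_{k\sigma,\,a<L}t\,(c^\dagger_{ka\sigma}c_{k,a+1,\sigma}+{\rm h.c.}),
\label{H}
\end{equation}
where the prime excludes $k=k'$, $J>0$ and $K\ge0$. The model of ref.~\cite{mb} is $L=2$, $K=0$. The term $K$ will be needed for thick stacks; a single layer with an exchange of this kind was studied by Ng \cite{ng}. Until we come to superconductivity, $t$ may be any bounded even function of $k$ that stays away from zero on a finite fraction of the momenta. We work in the grand canonical ensemble with $T=1/\beta$, and always take $N\to\infty$ first.

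Group the momenta into an even number $M=N/2$ of ``cells'' $p=\{k,-k\}$, and let $\vec S^a=\sum_k\vec S^a_k$. Then
\begin{equation}
H=\sum_p h_p+J\sum_a(\vec S^a)^2,\qquad
h_p=h_k+h_{-k}+K\sum_a(\vec S^a_k+\vec S^a_{-k})^2 .
\label{split}
\end{equation}
Here $h_k$ is an open Hubbard chain of $L$ sites with hopping $t$, repulsion $U=\frac32(J+K)$ and site energy $\xi_k-U/2$. The term $J\sum_a(\vec S^a)^2$ carries no factor $1/N$ and does not commute with the hopping. Its effect is the problem to be solved.

The answer is as follows. Let $R(u)$ rotate the spins of layer $a$ by $u_a\in{\rm SU}(2)$, and write $A^u=R(u)^{-1}AR(u)$. A single $g\in{\rm SU}(2)$ will denote the same rotation in all layers. Let $\vec S=\sum_a\vec S^a$, and let $g(\tau)$ be the Brownian motion on SU(2) with $\mathbb E\,R(g(\tau))=e^{-\tau J\vec S^2/L}$. For operators $A_i$ involving finitely many cells and imaginary times $\beta>\tau_1>\dots>\tau_n\ge0$, we shall show that
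\begin{equation}
\lim_{N\to\infty}\langle A_1(\tau_1)\cdots A_n(\tau_n)\rangle
=\mathbb E\Big[\langle A_1^{g(\tau_1)}(\tau_1)\cdots A_n^{g(\tau_n)}(\tau_n)\rangle_0\ \Big|\ g(\beta)=1\Big].
\label{main}
\end{equation}
On the right, the average and the time evolution are those of $\sum_ph_p$.

To derive this we write $H=H'+J\vec S^2/L$, where
$$
H'=\sum_ph_p+\frac JL\sum_{a<b}(\vec S^a-\vec S^b)^2
$$
commutes with $\vec S$. Let $v(\tau)$ be the diffusion on ${\rm SU}(2)^L$, independent of $g$, that generates the last term of $H'$ as $g$ generates $J\vec S^2/L$. The law of its increments is invariant under conjugation by $g$, so $u=gv$ has independent increments and is a Brownian motion on ${\rm SU}(2)^L$. The Trotter formula gives
\begin{equation}
\frac{{\rm Tr}\,e^{-\beta H}}{\prod_p{\rm tr}\,e^{-\beta h_p}}=\mathbb E\prod_pz_p,\qquad
z_p=\frac{{\rm tr}\,R(u(\beta))Y(\beta)}{{\rm tr}\,e^{-\beta h_p}},
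\label{path}
\end{equation}
where $dY/d\tau=-h_p^{u(\tau)}Y$ and $Y(0)=1$. An operator inserted at time $\tau$ becomes $A^{u(\tau)}$. Since $h_p^{gv}=h_p^v$, the weights depend on $g$ only through $g(\beta)$. Random rotations have been used in a similar way for the conserved spin of a quantum dot \cite{bgk}; here the spins of the individual layers are not conserved.

The weights are nonnegative, by a familiar time reversal argument \cite{wu}. The $K$ term in (\ref{split}) is generated by a further random rotation that acts equally on $k$ and $-k$. This makes $z_p$ an average of the square of a trace over momentum $k$ alone. That trace is real, because $h_k$ and all rotations commute with time reversal of the spins.

We next show that $z_p\le1$ and find when equality holds. Let $e_j$ be the sum of the $j$ lowest eigenvalues of $h_p$. Replace $h_p^{u(\tau)}$ by any hermitian $h(\tau)$ with the same trace whose corresponding sums are at least $e_j$. On antisymmetric tensors of rank $j$, $Y(\beta)$ has norm at most $e^{-\beta e_j}$. This bounds the product of its $j$ largest singular values, with equality for the determinant. Strict convexity of the exponential then gives $|z_p|\le1$, with equality only if all these bounds are saturated.

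In that case there is, for each $j$, a tensor that remains a ground state of $h(\tau)$ with energy $e_j$ at almost all times. The evolution merely rescales it, so its direction is fixed. Hence $h(\tau)$ has the eigenvalues of $h_p$ and fixed eigenspaces, viz., it is constant. The equality $z_p=1$ then forces $u(\beta)=1$.

This conclusion is stable. Given paths with $z_p\to1$, pass to a subsequence along which $u(\beta)$ and the parameters of the cell converge and $h_p^{u(\tau)}$ converges weakly. The weak limit lies in the convex class just considered, and the propagators converge. So $u(\beta)\to1$, and the limit is a constant matrix with the spectrum of $h_p$. It has the same Hilbert-Schmidt norm as $h_p^{u(\tau)}$, and the convergence is therefore strong.

For $t\ne0$ we have $h_p^y=h_p$ only if $\delta(y)\equiv\max_a|y_a-y_1|$ vanishes. Thus for each $\varepsilon>0$ the paths with
$$
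|u(\beta)-1|+\int_0^\beta\!\!\int_0^\beta\delta\big(u(\tau)u(\tau')^{-1}\big)\,d\tau\,d\tau'>\varepsilon
$$
have $z_p$ bounded away from $1$ for a finite fraction of the cells. On the other hand, paths that stay close to $1$ have positive probability and make every $z_p$ as close to $1$ as we please. Hence $\mathbb E\prod_pz_p=e^{-o(N)}$, and the former paths are exponentially rare in the measure $\mathbb E_N$ weighted by $\prod_pz_p$. By cyclicity of the trace, the law of $u(\tau)u(\tau')^{-1}$ in this measure depends only on $\tau-\tau'$. We conclude that $u(\beta)\to1$ and $\int\delta(u(\tau))\,d\tau\to0$ in probability. Along a subsequence, $\delta(v(\tau))=\delta(u(\tau))\to0$ for almost every $\tau$ and for $\tau=\beta$.

The layers are thus locked together. We must still exclude a common rotation in $v$, which small and rapid relative rotations could build up. For this purpose we add one auxiliary cell. Its coordinates are unit quaternions $x_1,\dots,x_L$, and its spins $\vec\ell^{\,a}$ generate left multiplication of $x_a$. Its hamiltonian is
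$$
h_*=\eta\sum_a(\vec\ell^{\,a})^2+\Lambda(1-|\bar x|^2),\qquad \bar x=\frac1L\sum_ax_a ,
$$
and we include $\vec\ell^{\,a}$ in $\vec S^a$. The four real components of $\bar x$ obey
$$
\frac12\sum_i[\bar x_i,[H',\bar x_i]]=\frac3{4L}\big[\eta+J(1-|\bar x|^2)\big].
$$
Using $e^{-y}\ge1-y$ in a common eigenbasis of $H$ and $H'$, we obtain
\begin{equation}
\Phi(\tau)\equiv\sum_i\langle e^{\tau H'}\bar x_ie^{-\tau H'}\bar x_i\rangle
\ \ge\ \langle|\bar x|^2\rangle-\frac{3\tau}{4L}\big\langle\eta+J(1-|\bar x|^2)\big\rangle .
\label{fsum}
\end{equation}

In the path representation of $\Phi$, the insertion at time $\tau$ is $\bar x^{v(\tau)}$. The trace over the auxiliary cell is bounded and continuous in the path, and $h_*$ is invariant under common rotations. By the locking it may therefore be evaluated with $u(\beta)=1$, $h_*^u=h_*$ and $v_a(\tau)=v_1(\tau)$. The isolated cell is invariant under common left and right multiplication, so its correlations of $\bar x_i$ and $\bar x_j$ are proportional to $\delta_{ij}$. This gives
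$$
\Phi(\tau)=\Phi_*(\tau)\,\mathbb E_N\big[\tfrac12{\rm tr}\,v_1(\tau)\big]+o(1),
$$
where $0<\Phi_*\le1$ is the autocorrelation of $\bar x$ in the isolated cell.

The right side of (\ref{fsum}) also tends to its value in the isolated cell. This is as close to $1$ as we wish if we take $\eta$ small and then $\Lambda$ large. But $\mathbb E_N$ does not involve the auxiliary cell at all. Hence $v(\tau)\to1$ in probability, for almost every $\tau$ and for $\tau=\beta$, and so $g(\beta)\to1$.

Given $v$ and $g(\beta)$, the path $g$ is an unweighted Brownian bridge. Treating the cells on which the $A_i$ act as we treated the auxiliary cell, we obtain (\ref{main}) for almost all times. The correlation functions are analytic in the times and uniformly bounded, so it holds for all times. The limit does not depend on the subsequence, and the derivation is complete.

We can now discuss confinement. By (\ref{main}), the two point function of an operator of spin $s$ is that of the cells multiplied by
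$$
F_s(\tau)=\frac{\sum_j\sum_{j'=|j-s|}^{j+s}(2j+1)(2j'+1)\,e^{-(\beta-\tau)E_j-\tau E_{j'}}}{(2s+1)\sum_j(2j+1)^2e^{-\beta E_j}},
\qquad E_j=\frac JL\,j(j+1),
$$
with $j=0,\frac12,1,\dots$. This follows by expanding the heat kernel of SU(2) in characters. For singlets $F_0=1$, while $F_s\to e^{-\tau E_s}$ as $T\to0$. Every electron addition or removal energy of a cell is therefore raised by $E_{1/2}$. At zero temperature the electron spectral function, within or between layers, vanishes for
\begin{equation}
|\omega|<\frac{3J}{4L},
\label{gap}
\end{equation}
for all $k$ and however large $t$ may be. For $K=0$ this gap is attained on the surface $\xi_k=U/2+2|t|\cos\frac{\pi}{L+1}$, beyond which the cells are empty. On the same surface a singlet pair costs no energy.

For the bilayer of ref.~\cite{mb}, $h_k$ is a Hubbard dimer. Take $t>0$ and put $\Omega=(4t^2+9J^2/16)^{1/2}$ and $Z=\frac12+t/\Omega$. For $|\xi_k|<\Omega-t$ its ground state is a two electron singlet, with probability $Z$ for both electrons to be in the lower orbital. With $\omega'=\omega-\xi_k$ and $\omega_0=\Omega+3J/8$, the interlayer Green's function at $T=0$ is
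$$
G^\perp(k,\omega)=\frac{Z\,(\omega_0-t)}{\omega'^2-(\omega_0-t)^2}-\frac{(1-Z)(\omega_0+t)}{\omega'^2-(\omega_0+t)^2}.
$$
Now let $b^\dagger_{pa}=(c^\dagger_{ka\uparrow}c^\dagger_{-ka\downarrow}-c^\dagger_{ka\downarrow}c^\dagger_{-ka\uparrow})/\sqrt2$. For an empty cell,
$$
\langle b_{p1}(\tau)b^\dagger_{p2}\rangle=e^{-2(\xi_k-3J/4)\tau}\sinh^2t\tau .
$$
This contains a pole of residue $\frac14$ that reaches zero energy at $\xi_k=3J/4+t$. So singlets pass between the layers at arbitrarily low energy, while electrons need at least $3J/8$.

These results differ from those of ref.~\cite{mb}, where $\vec S^1-\vec S^2$ was assumed to annihilate the ground state along with $\vec S$. Each layer would then hold an even number of electrons, and the hopping energy would vanish. In fact $\mathbb E\prod_pz_p=e^{-o(N)}$ shows that the system gains the full hopping energy of the dimers.

Let us now ask whether the motion of pairs produces superconductivity. Some interaction must mix the momenta, since $H$ conserves the charge of each cell. We take
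$$
H_V=H-\frac VM\sum_aB_a^\dagger B_a,\qquad B_a=\sum_pb_{pa},\qquad
\Psi^2=\frac1{LM^2}\sum_a\langle B^\dagger_aB_a\rangle ,
$$
and define $T_c$ as the supremum of the temperatures at which $\liminf_N\Psi^2>0$. From now on $t$ is a positive constant, the $\xi_k$ fill an interval of width $W$ uniformly, and $\lambda=V/W$.

We shall also treat the effective hamiltonian of refs.~\cite{chak,mb,sa},
\begin{equation}
H_{\rm pair}=\sum_{ka\sigma}\xi_kc^\dagger_{ka\sigma}c_{ka\sigma}-T_J\sum_{k,\,a<L}(b^\dagger_{ka}b_{k,a+1}+{\rm h.c.}),
\qquad b^\dagger_{ka}=c^\dagger_{ka\uparrow}c^\dagger_{-ka\downarrow},
\label{pair}
\end{equation}
with the same BCS term. Its cells are the $M=N$ pairs of modes $(k\!\uparrow,-k\!\downarrow)$. We use $c$ and $C$ for positive pure numbers, which may change from line to line and do not depend on $L$.

There are three results. First, for either hamiltonian and all values of $t$, $J$, $K$ or $T_J$,
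\begin{equation}
T_c\le\frac{W}{e^{c_L/\lambda}-1},
\label{thin}
\end{equation}
where $c_L>0$ depends only on $L$. The estimate $T_c\sim t^2/J$ for a bilayer with $V<t^2/J$ \cite{mb} therefore fails as $V\to0$.

Second, for (\ref{pair}) with $\lambda\le c$, $L\ge C\lambda^{-2}$ and a band that contains $[0,T_J]$,
\begin{equation}
c\,T_J\Big[\frac{\lambda}{\ln(1/\lambda)}\Big]^{2/3}\le T_c\le\max\big(CT_J,\,We^{-c/\lambda}\big).
\label{thick1}
\end{equation}

Third, for the microscopic hamiltonian (\ref{H}) put $T_J=4t^2/3K$ and $\xi_0=\frac34(J+K)$. If $\lambda\le c$, $V\le cK$, $t\le c\lambda^4K$, $L\ge C\lambda^{-8}$ and the band contains $[\xi_0,\xi_0+2T_J]$, then
\begin{equation}
c\,\lambda^5T_J\le T_c\le\max\big(CT_J,\,We^{-c/\lambda}\big).
\label{thick2}
\end{equation}
Over the exponentially wide range $We^{-c/\lambda}\le T_J\le c\lambda^8K$, the transition temperature thus equals $t^2/K$ up to powers of $\lambda$. An isolated layer obeys (\ref{thin}).

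To prove these bounds we reduce them to a single cell. Let $F(V)$ be the free energy of $H_V$. Let $f(\Delta)$ be that of a cell in the pair field $X=-\sum_a(\Delta_ab^\dagger_a+{\rm h.c.})$, and let a bar denote the average over the band.

The term $J\sum_a(\vec S^a)^2$ can only raise a free energy. For $V=0$ and real $\Delta_a$ it raises it by $o(N)$. Indeed, (\ref{path}) still holds with $X$ added to $h_p$, and $z_p$ is real by time reversal. Shifting the $\xi_k$ by $o(1)$ arranges the cells in identical couples, so that $\prod_pz_p\ge0$, and paths close to $1$ contribute $e^{-o(N)}$.

Now $-VB^\dagger B/M\le M\Delta^2/V-\Delta(B+B^\dagger)$, and the variational principle gives $F(0)\le F(V)+VLM\Psi^2$. Hence, for any real and uniform $\Delta$,
\begin{equation}
\liminf_N\,VL\Psi^2\ \ge\ \overline{f(0)-f(\Delta)}-L\Delta^2/V .
\label{yes}
\end{equation}
For the converse we use the approximating hamiltonian theorem \cite{bog}. It states that the free energy per cell of $\sum_ph_p-(V/M)\sum_aB_a^\dagger B_a$ tends to the minimum of $\overline{f(\Delta)}+\sum_a|\Delta_a|^2/V$ over complex $\Delta_a$. Suppose that
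\begin{equation}
\overline{f(0)-f(\Delta)}\le\sum_a|\Delta_a|^2/2V\quad\mbox{for all }\{\Delta_a\}.
\label{no}
\end{equation}
Then $F(2V)\ge F(0)-o(N)$. Since $F(2V)\le F(0)-VLM\Psi^2$, we get $\Psi\to0$. This criterion also excludes first order transitions.

Consider first a fixed number of layers. The free energy of $h_p+sX$ has zero slope at $s=0$ and curvature at most $\beta\|X\|^2$ in modulus. So $f(0)-f(\Delta)\le\beta\|X\|^2$.

The energies for adding two electrons to a cell have the form $e+2\xi$, where $e$ runs over at most $16^{2L}$ numbers independent of $\xi$. Let $D_L=\min|e+2\xi|$. Dividing matrix elements by energy differences, we can write $X=[h_p,O]$ with $\|O\|\le4^L\|X\|/D_L$. In equilibrium $\langle[h_p+sX,O]\rangle=0$, which gives $|\langle X\rangle|\le2s\|X\|\|O\|$. Integrating over $s$ and combining the two bounds,
$$
f(0)-f(\Delta)\le\frac{C_L\sum_a|\Delta_a|^2}{\max(T,D_L)} .
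$$
The band average of $1/\max(T,D_L)$ is at most $C_LW^{-1}\ln(1+W/T)$, so (\ref{no}) yields (\ref{thin}).

A thick stack escapes this conclusion because each cell becomes a long chain of hard core bosons,
\begin{equation}
h_B=\sum_a\Big[2T_J\cos q_F\,n_a-T_J(b^\dagger_ab_{a+1}+{\rm h.c.})+w\,n_an_{a+1}\Big],\qquad0\le w\le2T_J .
\label{chain}
\end{equation}
We first estimate the response of this chain and then justify its use. Let $0<\kappa\le\frac12$ and $\kappa\le q_F\le2\kappa$, and put $x_q=\cos q_F-\cos q$. Dropping $w$ lowers the free energy and leaves free fermions with energies $2T_Jx_q$. Since $|x_q|\ge c\kappa\big||q|-q_F\big|$, we have
$$
f(0)/L\ge e_0-CT^2/(\kappa T_J)-CT_J/L ,
$$
where $e_0$ is their ground state energy density.

To bound $f(\Delta)$ we use as a trial state a ground state of the infinite anisotropic XY chain
$$
-\sum_a\Big[\tfrac{1+\gamma}2\sigma^x_a\sigma^x_{a+1}+\tfrac{1-\gamma}2\sigma^y_a\sigma^y_{a+1}+\cos q_F\,\sigma^z_a\Big],
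$$
restricted to $L$ sites. Here $\sigma^x=b+b^\dagger$, $\sigma^z=1-2n$ and $0<\gamma\le\kappa/2$. This chain has two translation invariant pure ground states with opposite values of $\langle\sigma^x\rangle$, and \cite{xy}
$$
\langle\sigma^x\rangle^2=\frac{2(\gamma\sin q_F)^{1/2}}{1+\gamma}\ge c\,(\gamma\kappa)^{1/2}.
$$
We choose the positive sign. The even correlations are those of a BCS state of Jordan-Wigner fermions, with occupation $n_q=\frac12(1-x_q/E_q)$, where $E_q^2=x_q^2+\gamma^2\sin^2q$.

The cost of this state is controlled by
$$
I=\int_{-\pi}^\pi\frac{dq}{2\pi}\,\frac{\sin^2q}{E_q}\le CI_0,\qquad I_0=1+\kappa\ln(\kappa/\gamma).
$$
The bound follows from $x_q\ge cq^2$ for $|q|>4\kappa$, and $E_q\ge c\kappa\big(\big||q|-q_F\big|+\gamma\big)$ for $|q|\le4\kappa$. At $w=0$ the energy per site exceeds $e_0$ by
$$
T_J\int\frac{dq}{2\pi}\,\frac{|x_q|(E_q-|x_q|)}{E_q}\le T_J\gamma^2I .
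$$
Wick's theorem gives $\langle n_an_{a+1}\rangle=\nu_0^2-\nu_1^2+\gamma^2I^2/4$, where $\nu_r=\int n_q\cos rq\,dq/2\pi$. For $|q|>4\kappa$ we have $n_q\le C\gamma^2/q^2$, so that $\nu_0\le C\kappa$ and $\nu_0-\nu_1\le C(\kappa^3+\gamma^2)$. Collecting terms,
\begin{equation}
\frac{f(\Delta)-f(0)}L\le C{\cal E}-c\Delta(\gamma\kappa)^{1/4},\qquad
{\cal E}=T_J\gamma^2I_0+w(\kappa^4+\gamma^2I_0^2)+\frac{T^2}{\kappa T_J}+\frac{T_J}L .
\label{cost}
\end{equation}
In both models $\xi$ equals $T_J\cos q_F$ plus a constant, so our range of $q_F$ contains a fraction at least $c\kappa^2T_J/W$ of the cells. In the other cells we use only $f(\Delta)\le f(0)$. Optimizing $\Delta$ in (\ref{yes}), we find long range order, with a bound on $\Psi$ uniform in large $L$, whenever
\begin{equation}
{\cal E}\le c\,\lambda\,T_J\,\kappa^{5/2}\gamma^{1/2}.
\label{cond}
\end{equation}

For the hamiltonian (\ref{pair}), the paired sector is exactly (\ref{chain}) with $w=0$ and $\xi=T_J\cos q_F$ \cite{gbchain}. We need only check that unpaired electrons do not lower $f(0)$ appreciably. A singly occupied site is inert and cuts the chain. Subtract $\xi$ per site, so that such a site has zero energy. A segment of $\ell$ sites then has free energy
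$$
\sum_{j=1}^\ell\phi\Big(\frac{\pi j}{\ell+1}\Big),\qquad\phi(q)=-T\ln\big[2\cosh\beta(\xi-T_J\cos q)\big].
$$
We have $\phi(0)+\phi(\pi)\le-2T_J$ and $\int_0^\pi|\phi''|\,dq\le4T_J$. The error bound for the trapezoidal rule shows that for $\ell\ge1$ the sum is at least $(\ell+1)\phi_m+(1-\pi/4)T_J$, where $\phi_m$ is the mean of $\phi$. This is also true for $\ell=0$, because $\phi_m\le-2T_J/\pi$. Summing over the unpaired sites,
$$
f(0)\ge(L+1)\phi_m-LT\ln(1+2e^{-T_J/5T}),
$$
and the last term is absorbed in ${\cal E}$. Take $\kappa=\frac12$ and $\gamma=c[\lambda/\ln(1/\lambda)]^{2/3}$. Then (\ref{cond}) holds for $T\le\gamma T_J$ and $L\ge\gamma^{-2}$, which proves the lower bound in (\ref{thick1}).

For the hamiltonian (\ref{H}) we must derive the chain. A site of a cell has sixteen states. The empty state, the singlet $b^\dagger|0\rangle$ and the full state have energies $0$, $2(\xi-\xi_0)$ and $4\xi$. The other states with two electrons lie at least $3K/2$ above the singlet. The states with one and three electrons have energies $\xi-3J/4$ and $3\xi-3J/4$. Each of these is $3K/4$ above the mean of two of the first three energies, so every odd state lies at least $3K/4$ above the ground state of the site.

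We shall use an elementary inequality. If $Q$ is a projector and $y$ is hermitian with $(1-Q)y(1-Q)=0$, then for any $e>0$
\begin{equation}
eQ+y\ge-2\|y\|^2/e .
\label{elem}
\end{equation}
This is trivial for $\|y\|>e/2$, and otherwise follows by completing the square.

Let $0\le\xi-\xi_0\le2T_J$, and let $h^0$ be the sum of the site terms at $\xi=\xi_0$. Then $h^0\ge\frac34K\sum_aQ_a$, where $1-Q_a$ projects on the empty and singlet states. For a bond $r$, let $h^0_r$, $h^t_r$ and $P_r$ be its two site terms, its hopping, and the projector on its four low states. We make a Schrieffer-Wolff transformation \cite{sw} with
$$
\Theta=\sum_r\big[(h^0_r)^{-1}h^t_rP_r-{\rm h.c.}\big].
$$
Since $\Theta$ conserves charge and $[\Theta,h^0]=-\sum_r(h^t_rP_r+P_rh^t_r)$, Taylor's formula gives
$$
e^\Theta h_pe^{-\Theta}=h^0+(\xi-\xi_0)\hat n+\sum_r(1-P_r)h^t_r(1-P_r)+h^{(2)}+h^{(3)}+O(Lt^4/K^3).
$$
Here $\hat n$ is the electron number, and $h^{(j)}$ is a sum of local terms with $j$ hops and norm $O(t^j/K^{j-1})$.

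A local term vanishes between low states unless it restores the parity of every site. This removes $h^{(3)}$ and the terms of $h^{(2)}$ that involve two different bonds, and leaves $-\sum_rP_rh^t_r(h^0_r)^{-1}h^t_rP_r$. On a bond with one pair, the hopping creates the same state whichever site the pair is on. That state has squared norm $2t^2$ and energy $3K/2$. On a bond with two pairs it creates a state of squared norm $2t^2$ and energy $3K+3J/2$. We thus obtain (\ref{chain}), up to end terms of order $T_J$, with
$$
T_J=\frac{4t^2}{3K},\qquad w=T_J\Big(2-\frac K{2K+J}\Big),\qquad\xi=\xi_0+T_J(1+\cos q_F).
$$
The amplitude $T_J$ is that of ref.~\cite{mb} with $K$ in place of $J$.

In the trial state rotated by $e^{-\Theta}$, the energy per site is that of the chain up to $O(t^4/K^3)$, and the pair amplitude changes by $O(t/K)$. For the lower bound on $f(0)$, the first order term is at least $-Ct\sum_aQ_a$. We apply (\ref{elem}), with $e$ a small multiple of $K$, to what remains of each local term of $h^{(2)}$ and $h^{(3)}$. For $t\le cK$ this gives
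$$
e^\Theta h_pe^{-\Theta}\ge\tilde h_B+cK\sum_aQ_a-CLt^4/K^3,
$$
where $\tilde h_B$ is the chain with the excited sites deleted. Restoring such a site changes the energy by at most $CT_J$. The excited states therefore lower the free energy per site by at most $T\ln(1+14e^{-cK/T})$, which is absorbed in ${\cal E}$.

So (\ref{cost}) holds with $t^4/K^3$ added to ${\cal E}$, provided $t/K\le c(\gamma\kappa)^{1/4}$. Choose $\gamma=\kappa^2$. For $t\le\kappa^2K$, $L\ge\kappa^{-4}$ and $T\le\kappa^{5/2}T_J$ we have ${\cal E}\le C\kappa^4T_J$, and (\ref{cond}) is satisfied by $\kappa=c\lambda^2$. This proves the lower bound in (\ref{thick2}).

It remains to prove the upper bounds, uniformly in $L$. Set the ground state energy of each site to zero, and let $d$ be its gap. For (\ref{pair}), $d=|\xi|$. For (\ref{H}), the levels listed above give $d\ge\min\big(\frac34K,\,2\big||\xi|-\xi_0\big|\big)$. With $D=\max(T,d)$, we claim that for $T\ge CT_J$
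\begin{equation}
f(0)-f(\Delta)\le C\sum_a|\Delta_a|^2/D .
\label{resp}
\end{equation}

Note first that the site term at $a$, its pair field and the hopping on its two bonds have a sum that is at least
\begin{equation}
-C\big(T_J+T+|\Delta_a|^2/D\big).
\label{local}
\end{equation}
For the electron hopping this is (\ref{elem}) with $Q$ the projector on the odd states of the site. For the pair hopping in (\ref{pair}) it is a bound on the norm. For the pair field we use (\ref{elem}) with $e=d/2$ if $d>T$, and the norm otherwise.

Fix a small number $\varepsilon$, and delete all sites with $|\Delta_a|^2>\varepsilon^2TD$. By (\ref{local}), $f(\Delta)$ is at least the free energy of the remaining sites minus $C|\Delta_a|^2/(\varepsilon^2D)$ for each deleted site. This allowance also covers the entropy of the deleted sites. Putting them in their ground states shows that $f(0)$ is at most the free energy of the remaining sites at $\Delta=0$. It is thus enough to prove (\ref{resp}) when all $|\Delta_a|^2\le\varepsilon^2TD$.

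For a set $A$ of hopping bonds and pair fields, let ${\cal Z}_A$ be the partition function with only these terms added to the site terms. Define
$$
\zeta(A)=\sum_{A'\subset A}(-1)^{|A|-|A'|}{\cal Z}_{A'}/{\cal Z}_\emptyset .
$$
The full partition function is ${\cal Z}_\emptyset\sum_A\zeta(A)$, and $\zeta$ factorizes over connected components. Now multiply each term in $A$ by its own complex variable. Then $\zeta(A)$ is entire and vanishes when any variable does.

Let the variables have modulus up to $(T/T_J)^{1/2}$ for bonds and $(TD)^{1/2}/|\Delta_a|$ for fields. The modulus of ${\rm tr}\,e^{-y}$ is at most its value for the hermitian part of $y$, so (\ref{local}) gives $|\zeta(A)|\le C^{|A|}$ in this domain. By the Schwarz lemma, at the physical values,
$$
|\zeta(A)|\le\prod_{\rm bonds}C\Big(\frac{T_J}T\Big)^{1/2}\prod_{\rm fields}\frac{C|\Delta_a|}{(TD)^{1/2}} .
$$
If $A$ contains just one field, charge conservation makes $\zeta$ even in it, and that field's factor may be squared.

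For small $\varepsilon$ and $T_J/T$, the sum of $|\zeta(A')|e^{|A'|}$ over the connected sets that share a site with a connected set $A$ is less than $|A|$. Under this condition the cluster expansion converges and $|\partial\ln{\cal Z}/\partial\zeta(A)|\le e^{|A|}$ \cite{kp}. Switching on the connected sets that contain fields therefore changes $\ln{\cal Z}$ by at most
$$
{\sum_A}'|\zeta(A)|e^{|A|}\le C\sum_a|\Delta_a|^2/TD ,
$$
where the prime restricts the sum to these sets and we have used $2|\Delta_a\Delta_b|\le|\Delta_a|^2+|\Delta_b|^2$. This proves (\ref{resp}). The band average of $1/D$ is at most $CW^{-1}\ln(2+W/T)$, with an extra $C/K$ in the case of (\ref{H}). Criterion (\ref{no}) now gives the upper bounds in (\ref{thick1}) and (\ref{thick2}).

Some limitations should be kept in mind. The interactions have infinite range within a layer, and the electron spectrum of a finite stack at $T=0$ consists of gapped poles rather than an incoherent continuum. The gap (\ref{gap}) closes as $L\to\infty$. We have proved (\ref{thick2}) only with the extra exchange $K$ and for weak hopping, whereas (\ref{thick1}) includes the regime $T_J>V$. Nor have we shown that the powers of $\lambda$ are optimal. The power $2/3$ is what the usual argument for weakly coupled chains \cite{sip} suggests, given a pair susceptibility proportional to $T^{-3/2}$, while the power $5$ comes from our treatment of $w$. For a local interaction, order at temperatures of order $t^2/|U|$ has recently been proved in the strongly attractive Hubbard model in four or more dimensions \cite{ms}. That work does not address a weak attraction assisted by interlayer hopping.

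In summary, the coupled layer model is solved by (\ref{main}) for any hopping, temperature and number of layers. Single electrons are blocked below the energy $3J/4L$ and singlet pairs are not. The motion of these pairs cannot remove the exponential dependence of $T_c$ on a weak attraction in a bilayer. It does remove it in a thick stack, where $T_c$ is governed by the pair hopping amplitude.

\begin{thebibliography}{99}
\bibitem{pwa} P. W. Anderson, Phys. Rev. Lett. {\bf 67}, 3844 (1991).
\bibitem{wha} J. M. Wheatley, T. C. Hsu and P. W. Anderson, Phys. Rev. B {\bf 37}, 5897 (1988).
\bibitem{chak} S. Chakravarty, A. Sudb{\o}, P. W. Anderson and S. Strong, Science {\bf 261}, 337 (1993). For the mean field theory of many layers see S. Chakravarty, arXiv:cond-mat/9801025.
\bibitem{mb} V. N. Muthukumar and G. Baskaran, arXiv:cond-mat/9403078.
\bibitem{gb} G. Baskaran, Mod. Phys. Lett. B {\bf 5}, 643 (1991).
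\bibitem{hk} Y. Hatsugai and M. Kohmoto, J. Phys. Soc. Jpn. {\bf 61}, 2056 (1992). For a review, including the relation to ref.~\cite{gb}, see M. Zhao, W.-W. Yang and Y. Zhong, arXiv:2501.00388.
\bibitem{hkbcs} P. W. Phillips, L. Yeo and E. W. Huang, Nature Phys. {\bf 16}, 1175 (2020); Y. Li {\it et al.}, New J. Phys. {\bf 24}, 103019 (2022); D. Manning-Coe and B. Bradlyn, Phys. Rev. B {\bf 108}, 165136 (2023); N. Hahn and R. M. Geilhufe, arXiv:2605.13259.
\bibitem{sa} S. K. Sarker and P. W. Anderson, arXiv:cond-mat/9704123.
\bibitem{gbchain} G. Baskaran, in {\it Selected Topics in Mathematical Physics}, edited by R. Sridhar {\it et al.} (Allied, 1995), p.~200, as described in ref.~\cite{sa}.
\bibitem{ng} T.-K. Ng, arXiv:1910.06602.
\bibitem{bgk} I. S. Burmistrov, Y. Gefen and M. N. Kiselev, arXiv:0912.3185.
\bibitem{wu} C. Wu and S.-C. Zhang, Phys. Rev. B {\bf 71}, 155115 (2005).
\bibitem{bog} N. N. Bogoliubov, Jr., Physica {\bf 32}, 933 (1966). The theorem requires $B_a/M$, its commutator with $\sum_ph_p$, and $M$ times the commutators among the $B_a/M$ and their adjoints to be bounded uniformly in $M$, as they are here.
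\bibitem{xy} E. Barouch and B. M. McCoy, Phys. Rev. A {\bf 3}, 786 (1971), for the magnetization; H. Araki and T. Matsui, Commun. Math. Phys. {\bf 101}, 213 (1985), for the ground states.
\bibitem{sw} J. R. Schrieffer and P. A. Wolff, Phys. Rev. {\bf 149}, 491 (1966); S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. {\bf 326}, 2793 (2011).
\bibitem{kp} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491 (1986).
\bibitem{sip} D. J. Scalapino, Y. Imry and P. Pincus, Phys. Rev. B {\bf 11}, 2042 (1975).
\bibitem{ms} A. Mishra and A. Senthilkumar, arXiv:2612.23527.
\end{thebibliography}

\end{document}
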